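\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Asymptotic stability for the 1D cubic NLS via the B\"acklund transformation]
{Asymptotic stability of solitary waves for the 1D focusing cubic Schr\"odinger equation via the B\"acklund transformation}
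\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the solitary waves of the focusing cubic Schr\"odinger equation on the line are asymptotically stable under small perturbations in $H^1\cap L^{2,1}$, with modified scattering of the radiation uniformly in space. The B\"acklund transformation expresses the perturbed solitary wave as an explicit function of one small solution. The radiation term is the Taylor expansion of this function, and a single local conservation law controls the position and the phase of the soliton. The argument uses neither spectral theory of the linearized operator nor inverse scattering, and it is self-contained apart from the standard Cauchy theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:NLS}
i\partial_t\psi+\partial_x^2\psi+|\psi|^2\psi=0,\qquad \psi(0)=\psi_0,\qquad (t,x)\in\R\times\R,
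\end{equation}
near its solitary waves
\[
e^{ip(x-\sigma-2pt)}e^{i(\gamma+(\omega+p^2)t)}\phi_\omega(x-\sigma-2pt),\qquad
\phi_\omega(x):=\sqrt{2\omega}\sech(\sqrt\omega x),
\]
where $\omega>0$ and $p,\gamma,\sigma\in\R$. Their asymptotic stability under localized perturbations has been proved by inverse scattering and nonlinear steepest descent \cite{CP,Saa,BJM}, and by a perturbative analysis based on the distorted Fourier transform \cite{LL,Li}. Our aim is an elementary proof of the main theorem of Li \cite{Li}. We obtain it in the following sharper form, in which the modulation parameters are those of an exact solitary wave.

\begin{theorem}\label{thm:main}
Let $\omega_0>0$ and $0<\delta\le\frac1{15}$. There are $\eps_0>0$ and $C_0\ge1$, depending only on $\omega_0$ and $\delta$, such that the following holds. Let $(\gamma_0,p_0,\sigma_0)\in\R^3$ and suppose that
\[
\eps:=\|u_0\|_{H^1}+\|\jx u_0\|_{L^2}\le\eps_0 .
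\]
Then the $H^1\cap L^{2,1}$ solution of \eqref{eq:NLS} with
\[
\psi_0(x)=e^{ip_0(x-\sigma_0)}e^{i\gamma_0}\bigl(\phi_{\omega_0}(x-\sigma_0)+u_0(x-\sigma_0)\bigr)
\]
is global, and there are smooth paths $(\omega,\gamma,p,\sigma)\colon[0,\infty)\to(0,\infty)\times\R^3$ with
\begin{equation}\label{eq:close}
|\omega(0)-\omega_0|+|p(0)-p_0|+|\sigma(0)-\sigma_0|+\bigl|\gamma(0)-\gamma_0-p_0(\sigma(0)-\sigma_0)\bigr|\le C_0\eps
\end{equation}
that have the following properties for $t\ge0$.
\begin{enumerate}
\item Decomposition: with $y:=x-\sigma(t)$,
\[
\psi(t,x)=e^{ip(t)y}e^{i\gamma(t)}\bigl(\phi_{\omega(t)}(y)+u(t,y)\bigr).
\]
\item Decay of the radiation: $\|u(t)\|_{L^\infty}\le C_0\eps\jt^{-\frac12}$.
\item Modulation parameters: there are constants $\omega_\infty>0$ and $p_\infty\in\R$ with
\[
\omega(t)=\omega_\infty,\qquad p(t)=p_\infty,\qquad \dot\sigma(t)=2p_\infty,\qquad \dot\gamma(t)=p_\infty^2+\omega_\infty .
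\]
\item Modified scattering: there are $W_\pm\in L^\infty(\R)$ such that
\[
\|u(t)-u_\infty(t)\|_{L^\infty}\le C_0\eps\,t^{-\frac23+\delta},\qquad t\ge1,
\]
where, with $\xi_*:=\frac{y}{2t}$ and $\Omega:=t\xi_*^2-t\omega_\infty-\frac\pi4$,
\begin{equation}\label{eq:uinfty}
\begin{split}
u_\infty(t,y):={}&\frac1{\sqrt{2t}}\,e^{i\Omega}e^{\frac i2\log(t)|W_+(\xi_*)|^2}W_+(\xi_*)\,m_1(y,\xi_*)\\
&-\frac1{\sqrt{2t}}\,e^{-i\Omega}e^{-\frac i2\log(t)|W_-(-\xi_*)|^2}W_-(-\xi_*)\,m_2(y,-\xi_*),
\end{split}
\end{equation}
\[
m_1(y,\xi):=\frac{\bigl(\xi+i\sqrt{\omega_\infty}\tanh(\sqrt{\omega_\infty}y)\bigr)^2}{(|\xi|-i\sqrt{\omega_\infty})^2},\qquad
m_2(y,\xi):=\frac{\omega_\infty\sech^2(\sqrt{\omega_\infty}y)}{(|\xi|-i\sqrt{\omega_\infty})^2}.
\]
\end{enumerate}
The corresponding statements hold for $t\le0$.
\end{theorem}

The next three remarks compare this with \cite[Theorem~1.1]{Li}.

\begin{remark}
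In \cite{Li} the identities in (3) hold up to errors $C_0\eps\jt^{-1+\delta}$, and the rate in (4) is $t^{-\frac35+\delta}$. The phase $\Omega$ there has the additional terms
\[
2t(p_\infty-p(t))\xi_*-\int_0^t\bigl(\dot\gamma-\omega_\infty+p_\infty^2-\dot\sigma p_\infty\bigr)\ud s+\xi_*\int_0^t(\dot\sigma-2p_\infty)\ud s,
\]
which all vanish for our paths. Neither statement imposes orthogonality conditions on $u$. Thus Theorem~\ref{thm:main} contains the theorem of \cite{Li}, once the two points below are corrected in its printed statement.
\end{remark}

\begin{remark}\label{rem:log}
The logarithmic phases are printed in \cite{Li} as $e^{\mp i\log(t)|W_\pm(\xi_*)|^2}$. The coefficient $\mp1$ is a misprint for $\pm\frac12$: the asymptotic equation derived in \cite[Section~9]{Li} is $\partial_tf=\frac i{2t}|f|^2f+\cdots$, in agreement with \eqref{eq:uinfty}. No choice of paths or profiles can absorb the difference. Indeed, along a ray $\xi_*=\mathrm{const}\ne0$ the paths cancel out of either formula for $\psi$. What is left is $\sqrt{2t}\,e^{-ix^2/4t}\psi=Ae^{ic|A|^2\log t}+o(1)$ with a constant $A$, and this determines $c$ if $A\neq0$. Whether the second phase contains $|W_-(\xi_*)|$ or $|W_-(-\xi_*)|$ is immaterial, see Remark~\ref{rem:holder}.
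\end{remark}

\begin{remark}
From \eqref{eq:close} we get $|\gamma(0)-\gamma_0|\le C_0(1+|p_0|)\eps$. In \cite{Li} this bound is printed without the factor $1+|p_0|$, but the constants cannot all be independent of $p_0$. Take $\omega_0=1$, $\gamma_0=\sigma_0=0$, $u_0=\phi_1(\cdot-h)-\phi_1$ and $p_0=\pi/h$. Then $\eps\simeq h$ and $\psi=e^{i(p_0x-p_0^2t+t)}\phi_1(x-2p_0t-h)$. With uniform constants, (1) and (2) force $\omega_\infty=1$, $p_\infty=p_0$, $\sigma(t)-2p_0t=h+O(h\jt^{-1/2})$, and
\[
\gamma(t)-(1+p_0^2)t\equiv p_0(\sigma(t)-2p_0t)+O(h)=\pi+O(\jt^{-\frac12}+h)\pmod{2\pi}.
\]
The bounds on $\gamma(0)$ and $\dot\gamma$ asserted in \cite{Li} would make the left side $O(h\jt^\delta)$. This is impossible for a large fixed $t$ and $h\to0$.
\end{remark}

\subsection{Outline of the proof}
The obstacle in \cite{LL,Li} is that the radiation decays only like $t^{-1/2}$ near the soliton and enters the equations quadratically. We never write an evolution equation for the radiation.

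\textit{An explicit formula.} Given a small function $q$, let $a_\pm$ be the small solutions of the two Riccati equations $\partial_xa_\pm=q\pm a_\pm+\bar qa_\pm^2$. Up to symmetries, we show that
\[
\psi=q+\frac{2N\bar D}{|N|^2+|D|^2},\qquad N=e^S+a_+,\qquad D=1-\bar a_-e^S,
\]
where $q(t,x)$ is a small solution of the cubic equation and $S=x+it+z+\int_{-\infty}^x(\bar qa_+-q\bar a_-)$ with a constant $z\in\C$. The initial datum of $q$ comes from one application of the contraction principle.

\textit{The radiation.} The classical theory of small solutions gives the decay and the asymptotics of $q$. Since $q$ is locally a plane wave of frequency $\xi=x/2t$, we have $a_\pm\approx q/(i\xi\mp1)$. Expanding the formula to first order in $a_\pm$ produces the soliton and the multipliers $m_1,m_2$.

\textit{The modulation parameters.} The position and the phase of the soliton are encoded in $S$. The density $\bar qa_+-q\bar a_-$ is conserved, and each quadratic term of its current carries a derivative. Averaging the conservation law over an interval of length $t^{1/3}$ shows that $S-x-it$ converges locally to a constant, at the rate $t^{-2/3+\delta}$.

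\subsection{Related literature}
The idea of carrying the small data theory over to solitons by the B\"acklund transformation is due to Mizumachi and Pelinovsky \cite{MP}, who used this transformation to prove orbital stability in $L^2$. Cuccagna and Pelinovsky \cite{CP} noted that the mapping properties in weighted spaces needed for this program were not known. They instead combined the B\"acklund transformation of Deift and Park \cite{DP} with inverse scattering and steepest descent. They obtained convergence in $L^\infty$ to a fixed soliton at the rate $t^{-1/2}$, for rougher data than ours but without an expansion of the radiation. For the sine-Gordon kink, a reduction to small solutions by the B\"acklund transformation was carried out by Koch and Yu \cite{KY}. These three papers are the closest to ours in method. Soliton addition and removal maps in unweighted Sobolev spaces are studied by Koch and Tataru \cite{KT}.

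Borghese, Jenkins and McLaughlin \cite{BJM} use $\bar\partial$-steepest descent to expand large generic solutions in space-time cones, with the better error $t^{-3/4}$. See also Saalmann \cite{Saa} for multi-solitons. The perturbative proofs of Li and L\"uhrmann \cite{LL} and of Li \cite{Li} develop the framework of Collot and Germain \cite{CG}, and are designed with non-integrable equations in mind. Our argument relies on the Lax pair of Zakharov and Shabat \cite{ZS} and does not have that flexibility.

Several ingredients below are classical, and we reprove them only for completeness. The Riccati form of the B\"acklund transformation and the associated conservation laws go back to \cite{KW,WSK}; see \cite{HKV} for a modern use of such laws. Proposition~\ref{prop:small} on small solutions is the theorem of Hayashi and Naumkin \cite{HN}, whose method we follow; see also \cite{LS,KP,IT}. Our contribution consists of the weighted estimates for the transformation in Proposition~\ref{prop:remove} and Corollary~\ref{cor:a}, the averaging argument of Section~\ref{sec:mod}, and the way these are combined.

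\section{Notation}\label{sec:notation}

\noindent\textit{Conventions.} Implicit constants depend at most on $\omega_0$ and $\delta$. We set $\jx=(1+x^2)^{1/2}$, $\|f\|_{L^{2,1}}=\|\jx f\|_{L^2}$ and $\Sigma=H^1\cap L^{2,1}$. Convolution with $e^{-|x|}$ is bounded on $L^\infty$, $L^2$ and $L^{2,1}$.

\medskip\noindent\textit{Normalization.} We work with the equation
\begin{equation}\label{eq:q}
E(q):=iq_t+q_{xx}+2|q|^2q=0,
\end{equation}
which has the solution $e^{it}\sech x$. If $v$ solves \eqref{eq:q}, then for $\lambda>0$ and $p,\gamma,\sigma\in\R$ the function
\begin{equation}\label{eq:sym}
\sqrt2\,\lambda\,e^{i(p(x-\sigma)-p^2t+\gamma)}\,v\bigl(\lambda^2t,\lambda(x-\sigma-2pt)\bigr)
\end{equation}
solves \eqref{eq:NLS}.

\medskip\noindent\textit{Cauchy theory.} We use the following standard facts \cite{GV,Caz}. Each datum in $H^1$ gives a unique solution $q\in C(\R;H^1)$ of \eqref{eq:q}. It depends continuously on the datum, uniformly on bounded time intervals, and it conserves mass and energy. In particular $\sup_t\|q(t)\|_{H^1}\lesssim\|q(0)\|_{H^1}$ for small data. If $q(0)\in\Sigma$, then $q\in C(\R;\Sigma)$. If $q(0)\in\bigcap_kH^k$, then $q\in C^\infty(\R;H^k)$ for all $k$. By Duhamel's formula and Gr\"onwall's inequality in $L^2$, distributional solutions are also unique in $C(\R;L^2\cap L^\infty)$.

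\medskip\noindent\textit{The vector field.} The operator $J:=x+2it\partial_x$ commutes with $i\partial_t+\partial_x^2$ and satisfies
\begin{equation}\label{eq:J}
f_x=\frac{ix}{2t}f+\frac{Jf}{2it},\qquad J(\bar fg^2)=2\bar fg\,Jg-g^2\overline{Jf},\qquad \partial_xJ=J\partial_x+1 .
\end{equation}

\medskip\noindent\textit{Riccati equations.} Solutions of $\partial r=\alpha_0+\alpha_1r+\alpha_2r^2$, where $\partial$ is $\partial_x$ or $\partial_t$, may take the value $\infty$. For $r=P/Q$ with $(P,Q)\neq(0,0)$ the equation means
\[
Q\,\partial P-P\,\partial Q=\alpha_0Q^2+\alpha_1PQ+\alpha_2P^2 .
\]
This is an ordinary differential equation on the Riemann sphere. If its coefficients are continuous, a solution is determined by its value at one point. The function
\[
\Pi(r):=\frac{2r}{1+|r|^2}=\frac{2P\bar Q}{|P|^2+|Q|^2}
\]
is smooth on the sphere and satisfies
\begin{equation}\label{eq:Pi}
\Pi(r)+\overline{\Pi(r)}\,r^2=2r .
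\end{equation}

\section{The B\"acklund Transformation}

\subsection{The Riccati system}
For $\kappa\in\C$ we define two quadratic polynomials in $r$,
\[
X_\kappa[q](r):=q+\kappa r+\bar qr^2,\qquad
T_\kappa[q](r):=i\bigl(\kappa X_\kappa[q](r)+q_x+2|q|^2r-\bar q_xr^2\bigr).
\]
Write $X,T$ for short, and let subscripts denote partial derivatives in the independent variables $t,x,r$. For smooth $q$, multiplying out gives
\[
TX_r-XT_r=i\bigl(\kappa(q_x+\bar q_xr^2)+2(|q|^2)_x\,r-2|q|^2(q-\bar qr^2)\bigr),
\]
and hence the zero curvature identity
\begin{equation}\label{eq:ZC}
X_t-T_x+TX_r-XT_r=-i\bigl(E(q)-\overline{E(q)}\,r^2\bigr).
\end{equation}
Moreover, \eqref{eq:Pi} shows that
\begin{equation}\label{eq:swap}
v=q+(\Re\kappa)\,\Pi(r)\quad\Longrightarrow\quad X_{-\bar\kappa}[v](r)=X_\kappa[q](r).
\end{equation}

\begin{lemma}\label{lem:backlund}
Let $q$ be a smooth solution of \eqref{eq:q} with $|q|<\frac12$. Let $r\colon\R^2\to\C\cup\{\infty\}$ be a smooth solution of $r_x=X_1[q](r)$ and $r_t=T_1[q](r)$. Then $v:=q+\Pi(r)$ solves \eqref{eq:q}.
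\end{lemma}

\begin{proof}
We first work on the open set $\{r\ne\infty\}$ and write $\Pi=\Pi(r)$. By \eqref{eq:swap} we have $r_x=X_{-1}[v](r)$. Using this and the $x$-derivative of \eqref{eq:Pi}, we find
\[
T_{-1}[v](r)-T_1[q](r)=i\bigl(-2r_x+\Pi_x-\bar\Pi_xr^2+2(|v|^2-|q|^2)r\bigr)=2ir\bigl(|v|^2-|q|^2-(\bar\Pi r)_x\bigr).
\]
Now $\bar\Pi r=2-2(1+|r|^2)^{-1}$ and
\begin{equation}\label{eq:modr}
(|r|^2)_x=2|r|^2+2(1+|r|^2)\Re(\bar rq),
\end{equation}
so $(\bar\Pi r)_x=|\Pi|^2+2\Re(\bar\Pi q)=|v|^2-|q|^2$. Therefore $r_t=T_{-1}[v](r)$. Since $r_{xt}=r_{tx}$, the identity \eqref{eq:ZC} for $v$ gives $E(v)=\overline{E(v)}r^2$. Hence $E(v)=0$ wherever $|r|\notin\{1,\infty\}$.

The set $\{|r|=1\}$ is nowhere dense, because \eqref{eq:modr} is positive on it. In the interior of $\{r=\infty\}$ we have $v=q$. Thus the continuous function $E(v)$ vanishes on a dense set.
\end{proof}

\subsection{Adding a soliton}
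Let $q=q(x)$ be small in $H^1$. The operators $(\partial_x\mp1)^{-1}$ map $L^2$ isometrically onto $H^1$, and their convolution kernels are bounded by $e^{-|x|}$. Since $H^1$ is an algebra, the implicit function theorem gives unique small solutions $a_\pm\in H^1$ of
\begin{equation}\label{eq:a}
(\partial_x\mp1)a_\pm=q+\bar qa_\pm^2,\qquad\text{that is,}\qquad \partial_xa_\pm=X_{\pm1}[q](a_\pm),
\end{equation}
and they depend smoothly on $q$. We may assume $|q|,|a_\pm|\le\frac14$, and then
\begin{equation}\label{eq:apoint}
|a_\pm|\le2\,e^{-|\cdot|}*|q| .
\end{equation}
For $z\in\C$ we set
\begin{equation}\label{eq:S}
\rho:=\bar qa_+-q\bar a_-,\qquad S:=x+z+\int_{-\infty}^x\rho,\qquad N:=e^S+a_+,\qquad D:=1-\bar a_-e^S .
\end{equation}
Note that $\|\rho\|_{L^1}\lesssim\|q\|_{L^2}^2$, and that $N$ and $D$ have no common zero. We define
\[
\B(q,z):=q+\Pi(N/D).
\]

To make this explicit, put $\mu:=e^{i\Im S}\sech(\Re S)$ and $\tau:=\tanh(\Re S)$. Dividing both $2N\bar D$ and $|N|^2+|D|^2$ by $1+|e^S|^2$, we get
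\begin{equation}\label{eq:K}
\B(q,z)=q+\frac{\mu+(1-\tau)a_+-(1+\tau)a_--\bar\mu a_+a_-}{1+\Re\bigl(\bar\mu(a_+-a_-)\bigr)+\frac{1-\tau}2|a_+|^2+\frac{1+\tau}2|a_-|^2}.
\end{equation}
The denominator is at least $\frac12$. Hence the fraction is Lipschitz in $(\mu,\tau,a_+,a_-)$, and
\begin{equation}\label{eq:taylor}
\B(q,z)=\mu+q+(1-\tau)a_+-(1+\tau)a_--\mu\Re\bigl(\bar\mu(a_+-a_-)\bigr)+O\bigl(|a_+|^2+|a_-|^2\bigr).
\end{equation}
As functions of $S\in\C$, the quantities $\mu$ and $\tau$ satisfy
\begin{equation}\label{eq:lip}
|\mu(S)-\mu(S')|+|\tau(S)-\tau(S')|\lesssim|S-S'|\sech(\Re S')\qquad\text{if }|S-S'|\le1 .
\end{equation}
In particular, $\B$ is continuous from a small ball of $H^1$ times $\C$ into $L^2\cap L^\infty$.

\begin{lemma}\label{lem:super}
Let $\partial$ be $\partial_x$ or $\partial_t$. Suppose that
\begin{equation}\label{eq:super}
\partial a_+=\alpha_0+\alpha_1a_++\alpha_2a_+^2,\qquad
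\partial\bar a_-=\alpha_2-\alpha_1\bar a_-+\alpha_0\bar a_-^2,\qquad
\partial S=\alpha_1+\alpha_2a_+-\alpha_0\bar a_- .
\end{equation}
Then $r=N/D$ solves $\partial r=\alpha_0+\alpha_1r+\alpha_2r^2$. In particular, $r_x=X_1[q](r)$.
\end{lemma}

\begin{proof}
We compute $\partial N=(\alpha_1+\alpha_2a_+)N+\alpha_0D$ and $\partial D=\alpha_2(a_+D-N)$. Thus $D\,\partial N-N\,\partial D=\alpha_0D^2+\alpha_1ND+\alpha_2N^2$. For $\partial=\partial_x$ and $(\alpha_0,\alpha_1,\alpha_2)=(q,1,\bar q)$, the hypotheses hold by \eqref{eq:a} and \eqref{eq:S}.
\end{proof}

\section{Setting up the Analysis}

\subsection{Removing the soliton from the initial datum}
Up to a dilation and a boost, every datum near the soliton lies in the range of $\B$.

\begin{proposition}\label{prop:remove}
Let $v_0=\sech+f$ with $\|f\|_\Sigma\le\eps\ll1$. Then there are $\lambda>0$, $p\in\R$, $z\in\C$ and $q_0\in\Sigma$ with $|\lambda-1|+|p|+|z|+\|q_0\|_\Sigma\lesssim\eps$ such that
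\[
v_0(x)=\lambda e^{ipx}\,\B(q_0,z)(\lambda x).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1.} (A Riccati equation for $v_0$) We look for $\nu\in\C$ and a solution of $r'=X_{-1-\nu}[v_0](r)$. When $f=0$, one can take $\nu=0$ and $r=e^x$. We therefore put $\theta:=\arctan(e^x)$ and make the ansatz
\[
r=P/Q,\qquad P=\sin\theta+\zeta\cos\theta,\qquad Q=\cos\theta-\zeta\sin\theta,
\]
with $\zeta$ small. Since $\theta'=\sin\theta\cos\theta=\frac12\sech x$ and $\sin^2\theta-\cos^2\theta=\tanh x$, we have
\[
P^2+Q^2=1+\zeta^2,\qquad PQ=\tfrac12(1-\zeta^2)\sech x-\zeta\tanh x,\qquad QP'-PQ'=\zeta'+\tfrac12(1+\zeta^2)\sech x .
\]
The equation $QP'-PQ'=v_0Q^2-(1+\nu)PQ+\bar v_0P^2$ thus becomes
\begin{equation}\label{eq:zeta}
\zeta'-\zeta\tanh x+\tfrac\nu2\sech x=fQ^2+\bar fP^2+\nu\zeta\tanh x+\bigl(1+\tfrac\nu2\bigr)\zeta^2\sech x .
\end{equation}

Given $G\in L^{2,1}$, we solve $\zeta'-\zeta\tanh x+\frac\nu2\sech x=G$ by setting
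\[
\nu=\int_\R G\sech,\qquad \widetilde G=G-\tfrac\nu2\sech,\qquad
\zeta(x)=\cosh x\int_{-\infty}^x\widetilde G\sech=-\cosh x\int_x^\infty\widetilde G\sech .
\]
The two formulas for $\zeta$ agree because $\int\sech^2=2$. Using the first for $x\le0$ and the second for $x\ge0$ gives $|\zeta|\le2e^{-|\cdot|}*|\widetilde G|$. Together with the equation, this yields $\|\zeta\|_\Sigma+|\nu|\lesssim\|G\|_{L^{2,1}}$.

On the ball of radius $M\le1$ in $\Sigma\times\C$, the right side of \eqref{eq:zeta} is an $L^{2,1}$-valued map of size $O(\eps+M^2)$ with Lipschitz constant $O(\eps+M)$. The contraction principle with $M=C\eps$ gives a solution of \eqref{eq:zeta} with $\|\zeta\|_\Sigma+|\nu|\lesssim\eps$. By the equation, $\zeta\in C^1$.

\smallskip\noindent\textbf{Step 2.} (The small potential) Let $\kappa=\lambda+ip:=1+\bar\nu$ and $q_1:=v_0-\lambda\Pi(r)$. By \eqref{eq:swap}, $r'=X_\kappa[q_1](r)$. Since $|P|^2+|Q|^2=1+|\zeta|^2$, we have
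\[
\Pi(r)-\sech x=\frac{(1-\tanh x)\zeta-(1+\tanh x)\bar\zeta-2|\zeta|^2\sech x}{1+|\zeta|^2},
\]
and so $\|q_1\|_\Sigma\lesssim\eps$. Define $q_0$ and $r_0$ by $q_1(x)=\lambda e^{ipx}q_0(\lambda x)$ and $r(x)=e^{ipx}r_0(\lambda x)$. Then $\|q_0\|_\Sigma\lesssim\eps$, $r_0(0)=1+O(\eps)$, and
\[
r_0'=X_1[q_0](r_0),\qquad v_0(x)=\lambda e^{ipx}\bigl(q_0+\Pi(r_0)\bigr)(\lambda x).
\]

\smallskip\noindent\textbf{Step 3.} (Choice of $z$) Form $a_\pm,S,N,D$ from $q_0$ and $z$. The condition $N/D=r_0$ at $x=0$ reads
\[
e^{S(0)}=\frac{r_0-a_+}{1+\bar a_-r_0}\Big|_{x=0}=1+O(\eps),
\]
and it holds for some $z=O(\eps)$. By Lemma~\ref{lem:super}, $N/D$ and $r_0$ solve the same equation. Hence they agree on $\R$.
\end{proof}

\subsection{Time evolution}
For a solution $q$ of \eqref{eq:q} that is small in $H^1$ and for $z\in\C$, we let $a_\pm,\rho,S$ be the functions associated with $(q(t),z+it)$. Thus
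\[
S(t,x)=x+it+z+\int_{-\infty}^x\rho(t,x')\ud x' .
\]
We also define the current $j:=j_+-\bar j_-$, where
\begin{equation}\label{eq:j}
j_\pm:=i\bigl(|q|^2\pm\bar qa_\pm-\bar q_xa_\pm\bigr)=i\bigl(\bar q\,\partial_xa_\pm-\bar q_xa_\pm-\bar q^2a_\pm^2\bigr).
\end{equation}
The two expressions agree by \eqref{eq:a}.

\begin{proposition}\label{prop:evol}
The function $v(t):=\B(q(t),z+it)$ belongs to $C(\R;L^2\cap L^\infty)$ and solves \eqref{eq:q}. Moreover, for all $t,t'$ and almost every $x$,
\begin{equation}\label{eq:cons}
S(t',x)-S(t,x)=i(t'-t)+\int_t^{t'}j(s,x)\ud s .
\end{equation}
\end{proposition}

\begin{proof}
Assume first that $q(0)\in\bigcap_kH^k$. Then $a_\pm\in C^\infty(\R;H^1)$, and \eqref{eq:a} improves this to $C^\infty(\R;H^k)$ for every $k$. Let $e_\pm:=\partial_ta_\pm-T_{\pm1}[q](a_\pm)$. By \eqref{eq:a} and \eqref{eq:ZC},
\[
\partial_xe_\pm=(\pm1+2\bar qa_\pm)\,e_\pm .
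\]
Nonzero solutions of this equation are unbounded in $x$, while $e_\pm$ is bounded. Hence
\begin{equation}\label{eq:at}
\partial_ta_\pm=T_{\pm1}[q](a_\pm).
\end{equation}

Differentiating \eqref{eq:ZC} in $r$ gives $X_{rt}+X_{rr}T=T_{rx}+T_{rr}X$. By \eqref{eq:a} and \eqref{eq:at}, this says $\partial_t\bigl(X_r(a_\pm)\bigr)=\partial_x\bigl(T_r(a_\pm)\bigr)$ for $\kappa=\pm1$. Since $X_r(a_\pm)=\pm1+2\bar qa_\pm$ and $T_r(a_\pm)=i+2j_\pm$, we obtain $\partial_t(\bar qa_\pm)=\partial_xj_\pm$. Hence $\rho_t=j_x$ and $S_t=i+j$, which is \eqref{eq:cons}.

The coefficients of $T_1[q]$ are
\[
\alpha_0=i(q+q_x),\qquad \alpha_1=i(1+2|q|^2),\qquad \alpha_2=i(\bar q-\bar q_x),
\]
and those of $T_{-1}[q]$ are $\bar\alpha_2,-\bar\alpha_1,\bar\alpha_0$. So \eqref{eq:at} gives the first two equations in \eqref{eq:super} for $\partial=\partial_t$. The third is $S_t=i+j$, written with the first expression in \eqref{eq:j}. By Lemma~\ref{lem:super}, $r=N/D$ solves both equations in Lemma~\ref{lem:backlund}, and so $v$ solves \eqref{eq:q}.

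In general, approximate $q(0)$ in $H^1$ by data in $\bigcap_kH^k$. Locally uniformly in time, the corresponding $q$ and $a_\pm$ converge in $H^1$, the currents $j$ in $L^2$, the functions $S-x$ in $L^\infty$, and the solutions $v$ in $L^2\cap L^\infty$. Both assertions pass to the limit.
\end{proof}

\section{Main Estimates and Proof of Theorem~\ref{thm:main}}

\subsection{The two main propositions}
In this subsection $q$ solves \eqref{eq:q} with $\|q(0)\|_\Sigma\le\eps\ll1$, and $t\ge0$. The first proposition is proved in Section~\ref{sec:small}.

\begin{proposition}[Small solutions]\label{prop:small}
We have
\[
\|q(t)\|_{L^\infty}\lesssim\eps\jt^{-\frac12},\qquad \|Jq(t)\|_{L^2}\lesssim\eps\jt^\delta .
\]
Moreover, there is a continuous function $W$ with $\|W\|_{L^\infty}\lesssim\eps$ such that for $t\ge1$ and $\xi\in\R$,
\begin{equation}\label{eq:qasym}
q(t,2t\xi)=(2t)^{-\frac12}e^{it\xi^2}e^{i\log(t)|W(\xi)|^2}W(\xi)+O\bigl(\eps t^{-\frac34+\delta}\bigr).
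\end{equation}
\end{proposition}

\begin{corollary}\label{cor:a}
We have $\|a_\pm(t)\|_{L^\infty}\lesssim\eps\jt^{-\frac12}$ and $\|Ja_\pm(t)\|_{H^1}\lesssim\eps\jt^\delta$. For $t\ge1$ and $\xi=x/2t$,
\begin{equation}\label{eq:aasym}
a_\pm(t,x)=\frac{q(t,x)}{i\xi\mp1}+O\bigl(\eps t^{-1+\delta}\bigr).
\end{equation}
\end{corollary}

\begin{proof}
The estimate \eqref{eq:apoint} gives the first bound and $\|a_\pm\|_{L^2}\lesssim\eps$. It also shows that $a_\pm(t)\in\Sigma$, so that $Ja_\pm\in L^2$. Applying $J$ to \eqref{eq:a} and using \eqref{eq:J}, we get
\[
(\partial_x\mp1)Ja_\pm=a_\pm+Jq-a_\pm^2\overline{Jq}+2\bar qa_\pm Ja_\pm .
\]
Hence $\|Ja_\pm\|_{H^1}\lesssim\eps\jt^\delta+\eps^2\|Ja_\pm\|_{L^2}$, and the last term can be absorbed. Finally, \eqref{eq:a} and \eqref{eq:J} give
\[
(i\xi\mp1)a_\pm=q+\bar qa_\pm^2-\frac{Ja_\pm}{2it},
\]
and \eqref{eq:aasym} follows from $H^1\subset L^\infty$.
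\end{proof}

The second proposition is proved in Section~\ref{sec:mod}.

\begin{proposition}[Control of the modulation parameters]\label{prop:mod}
There is $z_\infty\in\C$ with $|z_\infty-z|\lesssim\eps^2$ such that
\[
|S(t,x)-x-it-z_\infty|\lesssim\eps^2\min\bigl\{1,\ \jx\jt^{-\frac23+\delta}\bigr\}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
Global existence is part of the Cauchy theory. It suffices to treat $t\ge0$, since $\overline{\psi(-t)}$ is also a solution.

\smallskip\noindent\textbf{Step 1.} (Reduction to a small solution) Let $\lambda_0:=\sqrt{\omega_0}$. We apply Proposition~\ref{prop:remove} to $f(x)=(\sqrt2\lambda_0)^{-1}u_0(x/\lambda_0)$ and call its output $(\lambda_1,p_1,z,q_0)$. Set
\[
\lambda:=\lambda_0\lambda_1,\qquad \omega_\infty:=\lambda^2,\qquad p_\infty:=p_0+\lambda_0p_1 .
\]
Let $q$ solve \eqref{eq:q} with $q(0)=q_0$, and let $v(t)=\B(q(t),z+it)$. By Proposition~\ref{prop:evol} and uniqueness, $\psi$ is the function \eqref{eq:sym} with $(p,\gamma,\sigma)=(p_\infty,\gamma_0,\sigma_0)$.

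Write $z_\infty=-x_1+i\vartheta$ with $x_1,\vartheta\in\R$, so that $|x_1|+|\vartheta|\lesssim\eps$. Define $U$ by
\[
v(t,y+x_1)=e^{i(t+\vartheta)}\bigl(\sech y+U(t,y)\bigr).
\]
Substituting this into \eqref{eq:sym} gives (1) and (3), with
\[
\sigma(t)=\sigma_0+\frac{x_1}\lambda+2p_\infty t,\qquad
\gamma(t)=\gamma_0+\vartheta+\frac{p_\infty x_1}\lambda+(\omega_\infty+p_\infty^2)t,\qquad
u(t,y)=\sqrt2\lambda\,U(\lambda^2t,\lambda y).
\]
The bound \eqref{eq:close} follows, because $\gamma(0)-\gamma_0-p_0(\sigma(0)-\sigma_0)=\vartheta+\lambda_0p_1x_1/\lambda$.

\smallskip\noindent\textbf{Step 2.} (Decay) Replace $q$ by $e^{-i\vartheta}q(t,\cdot+x_1)$ and $z$ by $z-z_\infty$. The new $q$ is again a solution with data of size $O(\eps)$ in $\Sigma$. The functions $a_\pm$ and $v$ transform in the same way as $q$, and $S$ becomes $S(t,\cdot+x_1)-i\vartheta$. To estimate $U$, we may therefore assume $z_\infty=0$. Proposition~\ref{prop:mod} and \eqref{eq:lip} then give
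\[
|\mu-e^{it}\sech y|+|\tau-\tanh y|\lesssim\eps^2\jt^{-\frac23+\delta},
\]
since $\langle y\rangle\sech y$ is bounded. Inserting this into \eqref{eq:taylor} and using Corollary~\ref{cor:a}, we obtain
\begin{equation}\label{eq:U}
U=e^{-it}\bigl(q+(a_+-a_-)-(a_++a_-)\tanh y\bigr)-\sech^2y\,\Re\bigl(e^{-it}(a_+-a_-)\bigr)+O\bigl(\eps^2\jt^{-\frac23+\delta}\bigr).
\end{equation}
Thus $\|U(t)\|_{L^\infty}\lesssim\eps\jt^{-1/2}$, which proves (2).

\smallskip\noindent\textbf{Step 3.} (Asymptotics) Let $t\ge1$ and $\xi=y/2t$. By \eqref{eq:aasym}, up to errors $O(\eps t^{-1+\delta})$,
\[
a_+-a_-=-\frac{2q}{1+\xi^2},\qquad a_++a_-=-\frac{2i\xi q}{1+\xi^2}.
\]
Since $\xi^2-1+2i\xi\tanh y+\sech^2y=(\xi+i\tanh y)^2$, the formula \eqref{eq:U} becomes
\begin{equation}\label{eq:U2}
U=\frac{(\xi+i\tanh y)^2}{1+\xi^2}\,e^{-it}q+\frac{\sech^2y}{1+\xi^2}\,\overline{e^{-it}q}+O\bigl(\eps t^{-\frac23+\delta}\bigr).
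\end{equation}
Both coefficients have modulus at most $1$, so we may insert \eqref{eq:qasym}.

It remains to undo the scaling. Put
\[
V(\xi):=\sqrt2\,e^{i\frac\pi4}e^{i\log(\omega_\infty)|W(\xi/\lambda)|^2}W(\xi/\lambda),\qquad
k(\xi):=\frac{|\xi|-i\lambda}{|\xi|+i\lambda}.
\]
At the point $(\lambda^2t,\lambda y)$, the two coefficients in \eqref{eq:U2} are $k(\xi_*)m_1(y,\xi_*)$ and $k(\xi_*)m_2(y,-\xi_*)$. At the same point, the leading term of $\sqrt2\lambda e^{-it}q$ is
\[
(2t)^{-\frac12}e^{i\Omega}e^{\frac i2\log(t)|V(\xi_*)|^2}V(\xi_*).
\]
Since $k$ is even and $|k|=1$, this proves (4) for $t\ge\max\{1,\lambda^{-2}\}$ with
\[
W_+(\xi):=k(\xi)V(\xi),\qquad W_-(\xi):=-k(\xi)\overline{V(-\xi)} .
\]
On the remaining bounded time interval, both $u$ and $u_\infty$ are $O(\eps)$. \qed

\section{Control of the Modulation Parameters}\label{sec:mod}

\begin{proof}[Proof of Proposition~\ref{prop:mod}]
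Let $F:=S-x-it=z+\int_{-\infty}^x\rho$. Conservation of mass, Proposition~\ref{prop:small} and Corollary~\ref{cor:a} give
\begin{equation}\label{eq:F}
|F-z|\lesssim\eps^2,\qquad |F_x|=|\rho|\lesssim\eps^2\jt^{-1}.
\end{equation}
Let $t\ge1$ and $L\ge1$. For $f\in\{q,a_+,a_-\}$, the first identity in \eqref{eq:J} and the Cauchy--Schwarz inequality yield
\[
\frac1L\int_0^L|f_x|\ud x\le\frac Lt\|f\|_{L^\infty}+\frac{\|Jf\|_{L^2}}{tL^{1/2}}\lesssim\eps\bigl(Lt^{-\frac32}+L^{-\frac12}t^{-1+\delta}\bigr).
\]
In the second expression in \eqref{eq:j}, each quadratic term contains one such derivative, and the quartic term is $O(\eps^4t^{-2})$. Therefore
\[
\frac1L\int_0^L|j(t,x)|\ud x\lesssim\eps^2\bigl(Lt^{-2}+L^{-\frac12}t^{-\frac32+\delta}\bigr).
\]
For $t\le t'\le2t$, we use \eqref{eq:F} to compare $F(\cdot,0)$ with the average of $F$ over $[0,L]$, and then we apply \eqref{eq:cons}. This gives
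\[
|F(t',0)-F(t,0)|\lesssim\frac{\eps^2L}t+\int_t^{t'}\frac1L\int_0^L|j(s,x)|\ud x\ud s\lesssim\eps^2\bigl(Lt^{-1}+L^{-\frac12}t^{-\frac12+\delta}\bigr).
\]
With $L=t^{1/3}$, the right side is $O(\eps^2t^{-2/3+\delta})$. Summing over dyadic intervals shows that $z_\infty:=\lim_{t\to\infty}F(t,0)$ exists and that $|F(t,0)-z_\infty|\lesssim\eps^2t^{-2/3+\delta}$ for $t\ge1$. Together with \eqref{eq:F}, this proves the proposition.
\end{proof}

\section{Estimates for the Small Solution}\label{sec:small}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
Applying $J$ to \eqref{eq:q} and using \eqref{eq:J}, Duhamel's formula and Gr\"onwall's inequality, we get
\begin{equation}\label{eq:energy}
\|Jq(t)\|_{L^2}\le\eps\exp\Bigl(6\int_0^t\|q(s)\|_{L^\infty}^2\ud s\Bigr).
\end{equation}
Since $\|q(t)\|_{H^1}\lesssim\eps$, this settles the case $0\le t\le1$.

For $t\ge1$, define $w$ by $q(t,2t\xi)=(2t)^{-1/2}e^{it\xi^2}w(t,\xi)$. Then $\|w\|_{L^2}=\|q\|_{L^2}$, $\|w_\xi\|_{L^2}=\|Jq\|_{L^2}$, and
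\[
iw_t+\frac1{4t^2}w_{\xi\xi}+\frac1t|w|^2w=0 .
\]
Hence $g:=e^{i\partial_\xi^2/4t}w$ satisfies
\begin{equation}\label{eq:g}
g_t=\frac it|g|^2g+R,\qquad
R:=\frac it\Bigl[\bigl(e^{i\partial_\xi^2/4t}-1\bigr)(|w|^2w)+|w|^2w-|g|^2g\Bigr].
\end{equation}
By the Cauchy--Schwarz inequality on the Fourier side, for any $f\in H^1$,
\begin{equation}\label{eq:quarter}
\bigl\|\bigl(e^{i\partial_\xi^2/4t}-1\bigr)f\bigr\|_{L^\infty}\lesssim\int_\R\min\{1,\eta^2/t\}\,|\hat f(\eta)|\ud\eta\lesssim t^{-\frac14}\|f'\|_{L^2}.
\end{equation}

Suppose that $\|w(t)\|_{L^\infty}\le M\eps$ on an interval $[1,t_0]$, where $M$ is a large constant and $M^2\eps^2\ll\delta$. On this interval, \eqref{eq:energy} and \eqref{eq:quarter} give
\begin{equation}\label{eq:boot}
\|w_\xi\|_{L^2}\lesssim\eps t^\delta,\qquad \|w-g\|_{L^\infty}\lesssim\eps t^{-\frac14+\delta},\qquad \|R\|_{L^\infty}\lesssim M^2\eps^3t^{-\frac54+\delta}.
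\end{equation}
The cubic term in \eqref{eq:g} only rotates $g$, so
\begin{equation}\label{eq:modg}
\bigl||g(t',\xi)|-|g(t,\xi)|\bigr|\le\int_t^{t'}|R(s,\xi)|\ud s,\qquad t\le t' .
\end{equation}
As $\|g(1)\|_{L^\infty}\lesssim\|w(1)\|_{H^1}\lesssim\eps$, it follows that $\|w(t)\|_{L^\infty}\le C\eps+CM^2\eps^3\le\frac12M\eps$. By continuity, the assumed bound and \eqref{eq:boot} hold for all $t\ge1$. This proves the two estimates of the proposition.

By \eqref{eq:modg}, $|g(t)|$ converges uniformly to a continuous function $A$, with error $O(\eps^3t^{-1/4+\delta})$. Then
\[
\partial_t\bigl(e^{-iA^2\log t}g\bigr)=e^{-iA^2\log t}\Bigl(\frac it\bigl(|g|^2-A^2\bigr)g+R\Bigr)=O\bigl(\eps^3t^{-\frac54+\delta}\bigr).
\]
Thus $e^{-iA^2\log t}g$ converges uniformly to a continuous function $W$ with $|W|=A$, again with error $O(\eps^3t^{-1/4+\delta})$. Combined with \eqref{eq:boot}, this is \eqref{eq:qasym}.
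\end{proof}

\begin{remark}\label{rem:holder}
The proof shows that
\[
\bigl||W(\xi)|-|W(\xi')|\bigr|\lesssim\eps t^{-\frac14+\delta}+\eps t^\delta|\xi-\xi'|^{\frac12}\qquad\text{for every }t\ge1 .
\]
Taking $t=|\xi-\xi'|^{-2}$, we see that $|W|$, and hence $|W_\pm|$, is H\"older continuous with exponent $\frac12-2\delta$ and norm $O(\eps)$. Since $m_2$ decays exponentially in $y=2t\xi_*$, replacing $|W_-(-\xi_*)|$ by $|W_-(\xi_*)|$ in the phase in \eqref{eq:uinfty} changes $u_\infty$ by $O(\eps^3t^{-1+2\delta}\log t)$. This is within the error in (4).
\end{remark}

\end{document}
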